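# A short proof of the Popov–Teixeira decoupling theorem for random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov and Teixeira proved that the traces of random interlacements on two arbitrary sets at distance $s$ are independent up to a sprinkling $\varepsilon$, with an error exponentially small in $\varepsilon^2us^{d-2}$. We give a short proof of their theorem in its full coupling form. The sets are not smoothed, and no Harnack inequality or pointwise estimate of harmonic measure is used. The only estimate we import is the order of decay of the Green function. The proof therefore also works on weighted graphs with polynomially decaying Green function, at all distances.

## 1. Introduction

Let $(\mathcal I^u)_{u\ge0}$ be the random interlacement process on $\mathbb Z^d$, $d\ge3$, introduced by Sznitman [S1]. We prove the main theorem of Popov and Teixeira.

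**Theorem 1** ([PT, Theorem 2.1]). *Let $A_1,A_2\subset\mathbb Z^d$ be disjoint and nonempty, with at least one of them finite. Let $s$ be their Euclidean distance and $r$ the smaller of their $\ell^\infty$-diameters. There is a coupling of three interlacement processes $\mathcal I,\mathcal I_1,\mathcal I_2$, with $\mathcal I_1$ and $\mathcal I_2$ independent, such that for all $u>0$ and $\varepsilon\in(0,1)$ the inclusions*

$$
\mathcal I_k^{u(1-\varepsilon)}\cap A_k\ \subseteq\ \mathcal I^u\cap A_k\ \subseteq\ \mathcal I_k^{u(1+\varepsilon)},\qquad k=1,2, \tag{1}
$$

*hold with probability at least $1-\gamma_1(r+s)^d\exp(-\gamma_2\varepsilon^2us^{d-2})$. The constants $\gamma_1,\gamma_2>0$ depend only on $d$.*

The decoupling inequalities [PT, Theorem 1.1] follow at once. Let $f_k$ be a measurable, increasing, $[0,1]$-valued function of the configuration in $A_k$. On the event (1) we have $f_k(\mathcal I^u)\le f_k(\mathcal I_k^{u(1+\varepsilon)})$, so by independence

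$$
\mathbb E[f_1(\mathcal I^u)f_2(\mathcal I^u)]\le \mathbb E[f_1(\mathcal I^{u(1+\varepsilon)})]\,\mathbb E[f_2(\mathcal I^{u(1+\varepsilon)})]+\gamma_1(r+s)^de^{-\gamma_2\varepsilon^2us^{d-2}}.
$$

For decreasing functions, replace $1+\varepsilon$ by $1-\varepsilon$.

### Previous work

Decoupling by sprinkling is due to Sznitman [S1, S2], for sets whose distance is at least of the order of their diameters. Popov and Teixeira removed this restriction. To my knowledge, theirs is the only previous proof of Theorem 1 at full strength. It has three parts:

- the soft local time coupling, which generates excursions from a Poisson process;
- estimates for the mean, second moment and tail of a soft local time [PT, Theorems 4.6, 4.8, 4.9 and Lemmas 6.2, 6.3];
- a smoothing theorem, which enlarges an arbitrary set to one whose entrance probabilities are regular enough for those estimates [PT, Proposition 6.1 and Section 8].

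Alves and Popov [AP] proved a conditional version for balls and smoothed cubes, with a weaker exponent. Černý and Teixeira [CT] estimated soft local times as additive functionals of an auxiliary chain, using mixing times. Their bounds are weaker than those of [PT] when both apply, and they also work with rounded boxes.

Drewitz, Prévost and Rodriguez [DPR] proved decoupling inequalities on a class of weighted graphs, using chaining and an elliptic Harnack inequality. They need the sets not to be too close. They remark in their introduction that the short-distance arguments of [PT] "seem out of reach" in their setting.

### What is new

We keep the idea from [PT] of generating excursions from a Poisson process. We need it only for finitely many Poisson clocks, where it is an instance of the classical random time change representation of Markov processes [K]. We prove what we use. The simplification comes from two choices.

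1. We run the clocks during *every* visit to a separating set $V$. The normalized soft local time at an entrance point $y$ is then exactly an average $\sum_v\sigma_y(v)L_v^u$ of the ordinary occupation times. By Kac's moment formula, its concentration is governed by one number, the maximum of the potential of $\sigma_y$.

2. We take $V$ to be a union of balls of radius proportional to $s$. Time reversal and optional stopping then bound this potential by $Cs^{2-d}$, *whatever the shapes of $A_1$ and $A_2$* (Lemma 2).

The probability of entering at $y$ can be very irregular in $y$, but it is normalized out of $\sigma_y$ and is never estimated. This removes the smoothing theorem altogether, and the moment and tail estimates become a single computation (Lemma 4). We also construct only one process. The other two are obtained by resampling one of its two independent inputs.

Section 7 shows that the same proof gives the short-distance theorem on the graphs of [DPR].

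## 2. Standard facts

Let $P_x$ be the law of simple random walk $(X_n)$ started at $x$. Write

$$
H_K=\inf\{n\ge0:X_n\in K\},\qquad \widetilde H_K=\inf\{n\ge1:X_n\in K\}.
$$

Let $g(x,y)=\sum_{n\ge 0}P_x[X_n=y]$ and $\nu=d-2$. We use three facts.

**Green function.** The function $g$ is symmetric, and $g(\cdot,w)$ is harmonic off $w$. There are constants $0<a\le b$, depending only on $d$, such that [L, Theorem 1.5.4]

$$
a(1+|x-y|)^{-\nu}\le g(x,y)\le b(1+|x-y|)^{-\nu}. \tag{2}
$$

**Equilibrium measure.** For a finite set $V$ and $x\in V$, let $e_V(x)=P_x[\widetilde H_V=\infty]$. Decomposing at the last visit to $V$ gives

$$
\sum_{x\in V}e_V(x)g(x,v)=1,\qquad v\in V. \tag{3}
$$

**Interlacements seen from a finite set** [S1, Theorem 1.1 and Proposition 1.3]. The set $\mathcal I^t$ is the union of the ranges of the trajectories with label at most $t$ in a Poisson cloud of labelled doubly infinite trajectories. Each trajectory tends to infinity in both time directions.

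Fix a finite nonempty set $V$. The entrance points $x_i$ and labels $u_1<u_2<\cdots$ of the trajectories that hit $V$ form a Poisson process of intensity $e_V\otimes du$. Let $X^i$ be the $i$-th such trajectory from its entrance in $V$ onwards. Let $B^t$ be the set of sites visited by trajectories of label at most $t$ strictly before they enter $V$, including the whole range of those that never do. Then

$$
\mathcal I^t=B^t\cup\bigcup_{i:\,u_i\le t}\operatorname{range}(X^i). \tag{4}
$$

We call $\big((x_i,u_i)_{i\ge1},(B^t)_{t\ge0}\big)$ the *background*. Given the background, the $X^i$ are independent simple random walks started at the $x_i$.

Taking $V=\{x\}$ and using (2) and (3), we get $\mathbb P[x\notin\mathcal I^t]=e^{-t/g(x,x)}\le e^{-t/b}$.

## 3. The separating set and the key estimate

Assume that $A_1$ has diameter $r$, and put $D(x)=\operatorname{dist}(x,A_1)$. Enlarging $A_2$ only strengthens (1), so we may assume $A_2=\{D\ge s\}$. Then $A=A_1\cup A_2$ has finite complement. Set

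$$
\kappa=\frac16\Big(\frac a{2b}\Big)^{1/\nu},\qquad \rho=\kappa s,\qquad M=b\,(2\kappa\rho)^{-\nu},\qquad N=\#\{x:D(x)<s+1\}.
$$

We will construct a coupling for which

$$
\mathbb P[(1)\text{ fails}]\le 10N\exp\Big(-\frac{\varepsilon^2u}{64M}\Big). \tag{5}
$$

This proves Theorem 1, because $1/M=(2\kappa^2)^\nu s^{\nu}/b$ and $N\le(r+2s+3)^d\le5^d(r+s)^d$.

If $\rho<1$, take $\mathcal I_2=\mathcal I$ and let $\mathcal I_1$ be an independent copy. Then (1) holds as soon as $A_1\subseteq\mathcal I^u\cap\mathcal I_1^u$. This fails with probability at most $2Ne^{-u/b}$. Since $M\ge b$ in this case, (5) follows.

From now on $\rho\ge1$. Define the finite sets

$$
S=\{x: s/2\le D(x)<s/2+1\},\qquad V=\{x:\operatorname{dist}(x,S)\le\rho\}.
$$

Since $D$ is 1-Lipschitz, every nearest-neighbour path between $A_1$ and $A_2$ meets $S$, and hence $V$. Since also $s>6\rho$,

$$
\operatorname{dist}(y,S)>s/2-1>2\rho\qquad\text{for all }y\in A. \tag{6}
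$$

In particular $V\cap A=\varnothing$. For $v\in V$ and $y\in A$, define

$$
q(v,y)=P_v[H_A<\widetilde H_V,\ X_{H_A}=y],\qquad m_y=\sum_{v\in V}q(v,y).
$$

Let $Y=\{y\in A:m_y>0\}$. Each point of $Y$ has a neighbour outside $A$, so $|Y|\le N$. For $y\in Y$, define a probability measure on $V$ by

$$
\sigma_y(v)=q(v,y)/m_y .
$$

**Lemma 2.** *For all $y\in Y$ and $x\in V$, we have $\sum_{v\in V}g(x,v)\sigma_y(v)\le M$.*

*Proof.* Reversing paths gives $q(v,y)=P_y[H_V<\widetilde H_A,\ X_{H_V}=v]$. So the claim is

$$
E_y\big[g(X_{H_V},x);\,H_V<\widetilde H_A\big]\le M\,P_y[H_V<\widetilde H_A].
$$

Stop the walk when it first comes within distance $2\rho$ of $S$, which it must do in order to hit $V$. By (6), it is then at a point $z$ with

$$
2\rho-1<\operatorname{dist}(z,S)\le2\rho .
$$

Such a point lies outside $A\cup V$. By the strong Markov property, it suffices to show that for every such $z$,

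$$
E_z\big[g(X_{H_V},x);\,H_V<H_A\big]\le M\,P_z[H_V<H_A]. \tag{7}
$$

The time $T=H_{A\cup V}$ is almost surely finite, since $A$ has finite complement. As $g$ is bounded, optional stopping gives

$$
g(z,w)=E_z[g(X_T,w)]\qquad\text{for every }w\in V. \tag{8}
$$

First take $w=x$. Since $|z-x|>\rho-1$, the left side of (7) is at most $g(z,x)\le b\rho^{-\nu}$.

Next take $w\in S$ with $|z-w|\le2\rho$. If $X_T\in V$, then $X_{T-1}\notin V$, so $1+|X_T-w|>\rho$. If $X_T\in A$, then $1+|X_T-w|>s/2$ by (6). Hence (2) and (8) give

$$
a(3\rho)^{-\nu}\le g(z,w)\le b\rho^{-\nu}P_z[H_V<H_A]+b(s/2)^{-\nu}.
$$

By the choice of $\kappa$, it follows that

$$
P_z[H_V<H_A]\ge \frac{a}{3^\nu b}-(2\kappa)^\nu=(2\kappa)^\nu .
$$

So the right side of (7) is at least $M(2\kappa)^\nu=b\rho^{-\nu}$. ∎

## 4. Building the interlacement from clocks

An *excursion* from $v\in V$ is a simple random walk started at $v$ and stopped at time $\widetilde H_V\le\infty$. Its *type* is the first point of $A$ that it visits, or the symbol $*$ if there is none. Type $y\in Y$ has probability $q(v,y)$, and type $*$ has probability $q(v,*):=1-\sum_{y\in Y}q(v,y)$.

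Cut an excursion of type $y\in Y$ at time $H_A$ into a *head* and a *tail*. By the strong Markov property, these are independent given the type, and the tail is a simple random walk from $y$ stopped at time $H_V\le\infty$. In particular, the law of the tail does not depend on $v$.

**Input.** Take the following independent objects:

- a background for $V$, as in Section 2;
- for each $y\in Y\cup\{*\}$, a rate-one Poisson process $\eta_y$ on $(0,\infty)$, where for $y\in Y$ each point of $\eta_y$ is marked with an independent tail started at $y$;
- a sequence of independent uniform random variables.

**Construction.** Each $\eta_y$ has a *pointer*, which starts at $0$ and is never reset. We build $X^1,X^2,\dots$ in this order, starting $X^i$ at $x_i$. When the current walk is at $v\in V$, perform the following round.

1. The walk waits at $v$, while the pointer of each $\eta_y$ advances at speed $q(v,y)$. All pointers stop as soon as one of them reaches a new point of its process. Let $y$ be the index of that pointer.

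2. The walk makes an excursion of type $y$. If $y=*$, sample it from its conditional law using a fresh uniform variable. If $y\in Y$, sample only the head in this way, and use the mark of the point just reached as the tail.

If the excursion ends in $V$, start the next round there. If it is infinite, the current walk is complete, and we start the next walk. Finally, define $\mathcal I^t$ by (4).

**Lemma 3.** *Given the background, the $X^i$ are independent simple random walks started at the $x_i$, with an independent $\operatorname{Exp}(1)$ waiting time at each visit to $V$. In particular, $(\mathcal I^t)_{t\ge0}$ is an interlacement process.*

*Proof.* Condition on the background and on all previous rounds. Assume inductively that the marked processes strictly ahead of the pointers, shifted back to the origin, have their original joint law. The distances $\Delta_y$ from the pointers to the next points are then independent $\operatorname{Exp}(1)$ variables.

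The waiting time is $\xi=\min_y\Delta_y/q(v,y)$, where $y$ ranges over $Y\cup\{*\}$ and $\Delta_y/0=\infty$. Since the speeds sum to one, $\xi$ is $\operatorname{Exp}(1)$. The minimizing index is almost surely unique, is independent of $\xi$, and equals $y$ with probability $q(v,y)$. So step 2 produces an excursion from $v$ with the correct law, independent of $\xi$.

Given $\xi$ and the minimizing index, the other residual distances $\Delta_{y'}-\xi q(v,y')$ are again independent $\operatorname{Exp}(1)$ variables, by lack of memory. Later gaps and unused marks have not been examined. So the inductive assumption holds for the next round.

By the strong Markov property, concatenating these excursions gives a simple random walk. By transience, each walk is complete after finitely many rounds. ∎

Let $L_v^t$ be the total waiting time at $v$ of the walks with label at most $t$. When these walks are complete, the pointer of $\eta_y$, for $y\in Y$, stands at

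$$
\sum_{v\in V}q(v,y)L_v^t=m_y\ell_y^t,\qquad\text{where}\quad \ell_y^t:=\sum_{v\in V}\sigma_y(v)L_v^t .
$$

So the tails from $y$ used by these walks are exactly the marks of the points of $\eta_y$ in $(0,m_y\ell_y^t]$.

We compare this with what is obtained by replacing $\ell_y^t$ with $t$. Let $R_y^t$ be the union of the ranges of the marks of the points of $\eta_y$ in $(0,m_yt]$. Put

$$
J_1^t=A_1\cap\bigcup_{y\in Y\cap A_1}R_y^t,\qquad 
J_2^t=A_2\cap\Big(B^t\cup\bigcup_{y\in Y\cap A_2}R_y^t\Big).
$$

These sets increase with $t$. We take them to be empty for $t<0$.

Every visit of a walk $X^i$ to $A$ belongs to a tail. A tail started in one of $A_1,A_2$ cannot visit the other, because it stops on hitting $V$. Also $B^t\cap A_1=\varnothing$, because each trajectory lies in $A_2$ at all sufficiently early times and so must enter $V$ before reaching $A_1$. Therefore, for $h\ge0$,

$$
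\max_{y\in Y}|\ell_y^t-t|\le h\quad\Longrightarrow\quad J_k^{t-h}\subseteq\mathcal I^t\cap A_k\subseteq J_k^{t+h}\quad\text{for }k=1,2. \tag{9}
$$

## 5. Concentration

The proof of the next lemma is the classical moment computation of Kac, as used for interlacements in [S3, Theorem 2.1].

**Lemma 4.** *For $y\in Y$, $\varepsilon\in(0,1)$ and $0\le t\le2u$,*

$$
\mathbb P\big[|\ell_y^t-t|>\varepsilon u/2\big]\le2\exp\Big(-\frac{\varepsilon^2u}{64M}\Big).
$$

*Proof.* Let $\overline X$ be the continuous-time simple random walk with jump rate one. Put $Z=\int_0^\infty\sigma_y(\overline X_\tau)\,d\tau$, where $\sigma_y=0$ off $V$. By Lemma 3, $\ell_y^t=\sum_{i:u_i\le t}Z_i$, where, given the background, the $Z_i$ are independent and distributed as $Z$ under $P_{x_i}$.

Write $Z^n$ as $n!$ times an integral over $\tau_1<\dots<\tau_n$. The Markov property gives

$$
E_x[Z^n]=n!\sum_{v_1,\dots,v_n\in V}g(x,v_1)\sigma_y(v_1)\,g(v_1,v_2)\sigma_y(v_2)\cdots g(v_{n-1},v_n)\sigma_y(v_n).
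$$

Sum over $v_n,\dots,v_2$ using Lemma 2, and then over $x$ against $e_V$ using (3). This gives

$$
\sum_{x\in V}e_V(x)E_x[Z^n]\le n!\,M^{n-1}\qquad(n\ge1),
$$

with equality for $n=1$. For $|\lambda|\le1/(2M)$, the exponential formula for Poisson processes now yields

$$
\log\mathbb E\,e^{\lambda(\ell_y^t-t)}=t\sum_{x\in V}e_V(x)E_x\big[e^{\lambda Z}-1-\lambda Z\big]\le t\sum_{n\ge2}|\lambda|^nM^{n-1}\le4uM\lambda^2 .
$$

Apply Markov's inequality with $\lambda=\pm\varepsilon/(16M)$. Each of the two deviations has probability at most

$$
\exp\big(4uM\lambda^2-|\lambda|\varepsilon u/2\big)=\exp\big(-\varepsilon^2u/(64M)\big). \qquad ∎
$$

## 6. Proof of Theorem 1

Split the input of Section 4 into two independent parts. Let $\omega_1$ consist of the marked processes $\eta_y$ with $y\in Y\cap A_1$, and let $\omega_2$ be everything else. Then $J_1$ depends only on $\omega_1$, and $J_2$ depends only on $\omega_2$.

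Write $\Phi(\omega_1,\omega_2)$ for the interlacement process built from this input. Let $(\omega_1',\omega_2')$ be an independent copy of the input, and set

$$
\mathcal I=\Phi(\omega_1,\omega_2),\qquad \mathcal I_1=\Phi(\omega_1,\omega_2'),\qquad \mathcal I_2=\Phi(\omega_1',\omega_2).
$$

All three are interlacement processes by Lemma 3. The processes $\mathcal I_1$ and $\mathcal I_2$ are independent, since their inputs are. Moreover, $\mathcal I$ and $\mathcal I_k$ have the same sets $J_k^t$.

Let $h=\varepsilon u/2$. Consider the hypothesis of (9) in five cases: for $\mathcal I$ at $t=u$, and for each of $\mathcal I_1,\mathcal I_2$ at $t=u-2h$ and $t=u+2h$. By Lemma 4 and a union bound, all five hold outside an event of probability at most $10|Y|\exp(-\varepsilon^2u/(64M))$. When they hold, (9) gives

$$
\mathcal I_k^{u-2h}\cap A_k\ \subseteq\ J_k^{u-h}\ \subseteq\ \mathcal I^u\cap A_k\ \subseteq\ J_k^{u+h}\ \subseteq\ \mathcal I_k^{u+2h},\qquad k=1,2.
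$$

This is (1). Since $|Y|\le N$, we have proved (5), and hence Theorem 1, with

$$
\gamma_1=10\cdot5^d,\qquad \gamma_2=\frac{(2\kappa^2)^{\nu}}{64b}. \qquad ∎
$$

## 7. Weighted graphs

Consider a connected, locally finite, transient graph with symmetric conductances $c_{xy}$. Let $c_x=\sum_yc_{xy}$, and let the walk step from $x$ to $y$ with probability $c_{xy}/c_x$. Put

$$
g(x,y)=\frac1{c_y}\sum_{n\ge0}P_x[X_n=y],\qquad e_V(x)=c_xP_x[\widetilde H_V=\infty]\quad(x\in V).
$$

With these conventions, (3) and the description of interlacements in Section 2 remain valid [T].

**Theorem 5.** *Suppose that the vertex set carries a metric in which balls are finite, neighbours are at distance at most one, and (2) holds for some $a,b,\nu>0$. Let $A_1,A_2$ be disjoint nonempty sets at distance $s$, with $A_1$ finite, and let $N=\#\{x:\operatorname{dist}(x,A_1)<s+1\}$. Then there is a coupling as in Theorem 1 for which (1) fails with probability at most*

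$$
10N\exp(-\gamma_2\varepsilon^2us^\nu),
$$

*where $\gamma_2>0$ depends only on $a,b,\nu$.*

*Proof.* Repeat the proof of (5), reading $|x-y|$ as the metric and multiplying every speed $q(v,y)$, including $q(v,*)$, by $c_v$. This affects two points.

In Lemma 2, path reversal now reads $q(v,y)=c_yP_y[H_V<\widetilde H_A,\ X_{H_V}=v]$. The factor $c_y$ cancels in $\sigma_y$, so the proof is unchanged.

In Lemma 3, the waiting time at $v$ now has rate $c_v$, and the type still has the correct law. Accordingly, in Lemma 4 we let $\overline X$ jump from $v$ at rate $c_v$. Started at $x$, this walk spends expected time $g(x,v)$ at $v$, so the moment formula is unchanged. ∎

The graphs of [DPR] have transition probabilities bounded below by some $p_0>0$. They satisfy (2), and their balls of radius $R\ge1$ have total weight of order $R^\alpha$.

For neighbours $x,y$ we then have $g(x,y)\ge p_0\,g(y,y)\ge p_0a$. So neighbours are at bounded distance by (2), and we may rescale the metric to make this bound one. Also $c_x\ge1/g(x,x)\ge1/b$, so balls are finite and $N\le C(1+r+s)^\alpha$, where $r$ is the diameter of $A_1$.

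Theorem 5 therefore decouples the interlacement set on all these graphs with error $C(1+r+s)^\alpha\exp(-c\,\varepsilon^2us^\nu)$, with no condition relating $s$ to $r$.

## References

[AP] C. Alves and S. Popov, *Conditional decoupling of random interlacements*, arXiv:1508.03405.

[CT] J. Černý and A. Teixeira, *Random walks on torus and random interlacements: macroscopic coupling and phase transition*, arXiv:1411.7795.

[DPR] A. Drewitz, A. Prévost and P.-F. Rodriguez, *Geometry of Gaussian free field sign clusters and random interlacements*, arXiv:1811.05970.

[K] T. G. Kurtz, *Representations of Markov processes as multiparameter time changes*, Ann. Probab. 8 (1980), 682–715.

[L] G. F. Lawler, *Intersections of Random Walks*, Birkhäuser, 1991.

[PT] S. Popov and A. Teixeira, *Soft local times and decoupling of random interlacements*, J. Eur. Math. Soc. 17 (2015), 2545–2593; arXiv:1212.1605.

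[S1] A.-S. Sznitman, *Vacant set of random interlacements and percolation*, Ann. of Math. 171 (2010), 2039–2087.

[S2] A.-S. Sznitman, *Decoupling inequalities and interlacement percolation on $G\times\mathbb Z$*, Invent. Math. 187 (2012), 645–706.

[S3] A.-S. Sznitman, *Random interlacements and the Gaussian free field*, Ann. Probab. 40 (2012), 2400–2438.

[T] A. Teixeira, *Interlacement percolation on transient weighted graphs*, Electron. J. Probab. 14 (2009), 1604–1628.
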